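\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\OO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{center}
{\large\bf UNIFORM DEBORDERING}\\[2pt]
{\large\bf ON RATIONAL HOMOGENEOUS VARIETIES}
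\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be the cone of highest weight vectors in an irreducible representation, with highest weight $\lambda$, of a complex semisimple group. A limit of sums of $r$ vectors of $X$ may need far more than $r$ summands. We determine the largest number it can need, up to a factor depending only on $r$. This number lies between $d(\lambda)/4$ and $C(r)\,d(\lambda)$, where $d$ is an explicit linear function and $C(r)$ is the same for all groups and all representations. The cactus rank and the order of approximation of such a limit are bounded in terms of $r$ alone. In particular, a skew-symmetric $k$-tensor of border rank $r$ is a sum of $r^{O(r)}k$ decomposable tensors, and a half-spinor of $Spin_{2n}$ of border rank $r$ is a sum of $r^{O(r)}n$ pure spinors.
\end{abstract}

{\small\tableofcontents}

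\section{Introduction}

Consider a complex projective variety $\XX$ spanning a projective space $\PP(V)$, and write $X\subset V$ for its affine cone. The {\it rank} $\rk\psi$ of $\psi\in V$ is the least number of vectors of $X$ with sum $\psi$. The closure of the set of vectors of rank at most $r$ is denoted by $\sigma_r(X)$, and the {\it border rank} of $\psi$ is the least $r$ with $\psi\in\sigma_r(X)$.

Two more numbers measure how complicated a vector $\psi\in\sigma_r(X)$ is. Its {\it cactus rank} $\crk\psi$ is the least length of a finite subscheme of $\XX$ whose linear span contains $\psi$. Its {\it order of approximation} $\ord_r\psi$ is the least $q\ge0$ such that
$$
x_1(t)+\dots+x_r(t)\equiv t^q\psi \pmod{t^{q+1}}
$$
for some $\CC[[t]]$-points $x_1(t),\dots,x_r(t)$ of $X$.

\begin{df}
We denote by $\rho_r(\XX)$ the maximal rank of a vector of $\sigma_r(X)$.
\end{df}

The problem of finding $\rho_r(\XX)$ is raised by Landsberg and Teitler in \cite[\S5]{LT}. In complexity theory, upper bounds for it are called {\it debordering} results. We solve the problem, up to a factor depending only on $r$, for all rational homogeneous varieties in their equivariant embeddings. So let $G$ be a simply connected semisimple group, let $V=V(\lambda)$ be the irreducible $G$-module with highest weight $\lambda\ne0$, and let $\XX=G/P$ be the closed orbit in $\PP(V)$. One calls $\XX$ {\it generalized cominuscule} if the unipotent radical of $P$ is abelian.

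Three examples indicate what to expect. For matrices, rank and border rank agree, so $\rho_r\le r$. For forms of degree $k$, the monomial $x^{k-1}y$ has border rank $2$ and rank $k$, so a bound must involve the degree. For the Grassmannian ${\rm Gr}_k(\CC^n)\subset\PP(\Lambda^k\CC^n)$ with $n\ge2k$, a general tangent vector has rank $k$. On the other hand, a vector of border rank $r$ lies in $\Lambda^kU$ for a subspace $U$ of dimension at most $rk$. This gives an upper bound which does not involve $n$, but is exponential in $k$.

The role of the degree is played in general by the following number. Write $\lambda=\sum_i\lambda_i\pi_i$, where the $\pi_i$ are the fundamental weights, numbered within each simple factor as in Bourbaki. We put $d(\lambda)=\sum_i\lambda_id_i$, with $d_i$ taken from the table.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Type of the factor & $A_n$ & $B_n$, $C_n$, $D_n$ & exceptional\\
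\hline
$d_i$ & $\min(i,n+1-i)$ & $i$ & $1$\\
\hline
\end{tabular}
\end{center}
Throughout, $r\ge2$, and all constants implied by $O(\cdot)$ are absolute.

\begin{theorem}\label{Tmain}
For every $G$, every $\lambda$ and every $\psi\in\sigma_r(X)$ we have

a) $\rk\psi\le 2^{O(r^7)}\,d(\lambda)$,

b) $\crk\psi\le 2^{O(r^7)}$,

c) $\ord_r\psi\le 2^{r^{O(1)}}$.

\noindent If $\XX$ is generalized cominuscule, then $2^{O(r^7)}$ may be replaced by $r^{O(r)}$ in a) and b).

Moreover, $\sigma_2(X)$ always contains a vector of rank at least $d(\lambda)/4$.
\end{theorem}

Here is what the theorem gives for some familiar series.

\begin{coro}
The following bounds hold, and for fixed $r$ each of them is optimal up to a constant factor.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$\XX$ & $G$ & $\lambda$ & Bound for $\rho_r(\XX)$\\
\hline
${\rm Gr}_k(\CC^n)$, $2k\le n$ & $SL_n$ & $\pi_k$ & $r^{O(r)}\,k$\\
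\hline
spinor variety & $Spin_{2n}$ & $\pi_n$ & $r^{O(r)}\,n$\\
\hline
Lagrangian Grassmannian & $Sp_{2n}$ & $\pi_n$ & $r^{O(r)}\,n$\\
\hline
isotropic Grassmannian & $Sp_{2n}$, $Spin_n$ & $\pi_k$ & $2^{O(r^7)}\,k$\\
\hline
complete flags in $\CC^n$ & $SL_n$ & $\pi_1+\dots+\pi_{n-1}$ & $2^{O(r^7)}\,n^2$\\
\hline
\end{tabular}
\end{center}
\end{coro}

Comparing the upper and the lower bound, we see that the second secant variety controls all the others.

\begin{coro}
Every rational homogeneous variety satisfies $\rho_r(\XX)\le 2^{O(r^7)}\rho_2(\XX)$. On a family of such varieties, rank is bounded by a function of border rank if and only if $d(\lambda)$ is bounded on the family.
\end{coro}

The closest earlier result concerns Veronese varieties. Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov \cite{DGIJL} proved that a form of degree $k$ and border rank $r$ has rank at most $4^rk$, and Shpilka \cite{Sh} improved this to $r^{O(\sqrt r)}k$. The proof in \cite{DGIJL} rests on the independence of the $k$-th powers of any $r$ pairwise non-proportional linear forms for $k\ge r-1$. This property fails for Grassmannians and spinor varieties, which contain lines however large $d(\lambda)$ is.

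For the latter varieties, the results known to us concern $r\le3$. The second secant varieties of Grassmannians, spinor varieties and general cominuscule varieties are described by Galgano and Staffolani \cite{GS} and by Galgano \cite{G1,G2}. Buczy\'nski and Landsberg \cite{BL} found normal forms on the third secant variety of a generalized cominuscule variety. For arbitrary $r$, the homogeneous varieties on which rank equals border rank are classified by Petukhov and Tsanov \cite{PT}. We are not aware of an earlier bound linear in $k$ for ${\rm Gr}_k(\CC^n)$ for any $r\ge4$.

Part b) is not a formal consequence of the properness of the Hilbert scheme, because a limit of spans can be larger than the span of the limit scheme. Indeed, cactus rank can exceed border rank \cite{BB}. As for part c), the bound of Lehmkuhl and Lickteig \cite{LL} on the order of approximation grows with the format of the tensor. Bik, Draisma, Eggermont and Snowden \cite{BDES} obtained bounds independent of the number of variables for very general limits of tensors of a fixed degree. In c) the degree is not fixed.

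\begin{rem}
We do not claim that the dependence on $r$ is optimal. For Veronese varieties the constant in \cite{Sh} is better than ours, and Forbes conjectures a polynomial bound there, see \cite[\S1]{DGIJL}. That conjecture is not addressed here.
\end{rem}

Section~\ref{Sprel} fixes notation and attaches a ring of multipliers to an $r$-tuple of formal arcs on $X$. In Section~\ref{Splan} we state a normal form for such tuples and explain how the rest of the argument depends on it. The normal form is established in Sections~\ref{Sheight} and~\ref{Sclass}. Section~\ref{Sfinite} deals with points of $G$ over finite-dimensional algebras. The upper bounds of Theorem~\ref{Tmain} are derived in Section~\ref{Supper} and the lower bound in Section~\ref{Slower}.

\section{Preliminaries}\label{Sprel}

The span of a set $S$ is written $\la S\ra$, and $\la s,x\ra$ is the value of a covector $s$ on a vector $x$. We write $\rank$ for the usual rank of a linear map or a bilinear form.

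\subsection{Highest weight modules}

Let $\fg$ be the Lie algebra of $G$. Fix a highest weight vector $v\in V$ and the lowest weight vector $v^*\in V^*$ with $\la v^*,v\ra=1$. Let $P$ be the stabilizer of the line $\CC v$, let $N$ be the unipotent radical of the opposite parabolic subgroup, and let $\fn$ be the Lie algebra of $N$. The group $N$ fixes $v^*$, and the Bruhat decomposition gives an isomorphism
\begin{equation}\label{Ecell}
N\longrightarrow\{x\in X:\la v^*,x\ra=1\},\qquad n\mapsto nv .
\end{equation}
In particular, $n\mapsto nv$ is a closed embedding of $N$ into $V$.

The {\it height} of $\lambda$ is $h=h(\lambda)=\sum_i\lambda_i$. Write $\lambda=\omega_1+\dots+\omega_h$, where the $\omega_k$ are fundamental weights, possibly repeated, and let $v_k\in V(\omega_k)$ be highest weight vectors. There is a $G$-equivariant embedding
\begin{equation}\label{Ecartan}
V\subset V(\omega_1)\otimes\dots\otimes V(\omega_h),\qquad v=v_1\otimes\dots\otimes v_h .
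\end{equation}

For a nilpotent $\xi\in\fg$ and a $\fg$-module $M$, let $\nil_M\xi$ be the least $m$ such that $\xi^{m+1}M=0$. It equals the largest eigenvalue on $M$ of the semisimple element of an $\mathfrak{sl}_2$-triple containing $\xi$. Hence it is additive on tensor products.

\begin{lemma}\label{Lnil}
Let $\fg$ be simple and classical, with standard module $E$, and let $\xi\in\fg$ be nilpotent.

a) If $\xi$ has rank $m$ on $E$, then $\nil_{V(\pi_i)}\xi\le m^2$.

b) If $\xi^3E=0$, then $\nil_{V(\pi_i)}\xi\le 2d_i$.
\end{lemma}

\begin{proof}
The module $V(\pi_i)$ is either contained in $\Lambda^iE$ or is a spin module. Let $\theta$ be the semisimple element of a triple containing $\xi$. Its eigenvalues on $V(\pi_i)$ do not exceed the sum of its positive eigenvalues on $E$. A Jordan block of $\xi$ of rank $k$ contributes at most $k^2$ to this sum, which gives a).

In b) the eigenvalues of $\theta$ on $E$ lie in $[-2,2]$. So they are at most $2i$ on $\Lambda^iE$, and at most $n\le 2d_i$ on a spin module of type $B_n$ or $D_n$. In type $A_n$ we also use $\Lambda^iE\cong\Lambda^{n+1-i}E^*$.
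\end{proof}

\subsection{Arcs, lattices and multipliers}\label{SSarcs}

Put $\OO=\CC[[t]]$ and $K=\CC((t))$. Let $R=\OO^r$ be the product ring, which contains $\OO$ diagonally. The components of an object $a$ defined over $R$ are denoted by $a_1,\dots,a_r$. A bar denotes reduction modulo $t$.

An {\it $r$-arc} is a point $x\in X(R)\subset V\otimes R$ with $\bar x_j\neq0$ for all $j$. By \eqref{Ecell}, a general $G$-translate of an $r$-arc has the form $u\,nv$ with $u\in R^\times$ and $n\in N(R)$.

\begin{df}
The {\it lattice} and the {\it ring of multipliers} of an $r$-arc $x$ are
$$
L(x)=\sum_{s\in V^*}\OO\la s,x\ra\subset R,\qquad A(x)=\{a\in R: aL(x)\subset L(x)\}.
$$
We say that $x$ {\it reduces} to $y$ if $y=gx$ for some $g\in G(A(x))$.
\end{df}

Both $L(x)$ and $A(x)$ are free $\OO$-modules of rank at most $r$. Since $R$ is finite over $A(x)$, an element of $A(x)$ which is invertible in $R$ is invertible in $A(x)$. The map $V^*\to L(x)/tL(x)$ is surjective, so its transpose identifies
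$$
\Pi(x):=(L(x)/tL(x))^*
$$
with a non-zero subspace of $V$ of dimension at most $r$. This is the limit at $t=0$ of the span of $x_1,\dots,x_r$. Neither $A(x)$ nor $\Pi(x)$ changes when $x$ is multiplied by a unit of $R$, and $\Pi(gx)=g\Pi(x)$ for $g\in G$. By Nakayama's lemma, for a subspace $S\subset V^*$,
\begin{equation}\label{Enak}
\Pi(x)\cap S^\perp=0\quad\Longrightarrow\quad L(x)=\sum_{s\in S}\OO\la s,x\ra .
\end{equation}

\begin{lemma}\label{Lred}
If $x$ reduces to $y$, then $L(y)\subset L(x)$ and $A(y)\subset A(x)$. In particular, reduction is transitive.
\end{lemma}

\begin{proof}
Let $A=A(x)$ and $y=gx$ with $g\in G(A)$. The matrices of $g$ and $g^{-1}$ have entries in $A$, so $AL(y)=AL(x)=L(x)$. Both inclusions follow.
\end{proof}

The next lemma produces small subspaces $S$ as in \eqref{Enak}. For contractions of tensors, a statement of this kind is used by Draisma and Kuttler \cite{DK}.

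\begin{lemma}\label{Lfew}
Let $H$ be a linear algebraic group generated by finitely many connected subgroups $H_a$, $a\in J$. Let $M$ be an $H$-module, let $s\in M^*$ be a covector whose orbit spans $M^*$, and let $\Pi\subset M$ be a non-zero subspace of dimension at most $r$. For $I\subset J$ let $H_I$ be the subgroup generated by the $H_a$, $a\in I$, and put $S_I=\la H_Is\ra$. Then there is a subset $I$ with $|I|\le r-1$ such that $\Pi\cap(gS_I)^\perp=0$ for general $g\in H$.
\end{lemma}

\begin{proof}
Put $\Pi_I(g)=\Pi\cap(gS_I)^\perp$ and let $e_I$ be its dimension for general $g$. We have $e_\emptyset\le r-1$. So it suffices to show that $e_I>0$ implies $e_{I\cup\{a\}}<e_I$ for some $a$.

Suppose not. Then, for every $a\in J$, the rational map $g\mapsto\Pi_I(g)$ from $H$ to a Grassmannian coincides with $g\mapsto\Pi_{I\cup\{a\}}(g)$, and is therefore invariant under right multiplication by $H_a$. Hence it is constant. Its value is a non-zero subspace annihilated by $gs$ for general $g$, and thus by all of $M^*$. This is absurd.
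\end{proof}

Finally, let $\psi\in\sigma_r(X)$. By the curve selection lemma, there are an $r$-arc $x$ and $c_1,\dots,c_r\in K$ such that $\sum_jc_jx_j$ lies in $V\otimes\OO$ and is congruent to $\psi$ modulo $t$. Define $c:R\to K$ by $c(a)=\sum_jc_ja_j$, and extend it to $V\otimes R$. Then
\begin{equation}\label{Epsi}
c(L(x))\subset\OO,\qquad \psi=\overline{c(x)} .
\end{equation}

\section{Plan of proof of Theorem~\ref{Tmain}}\label{Splan}

For a subalgebra $\fn_0\subset\fn$ we write $N_0=\exp\fn_0$ and $V_0=\la N_0v\ra$. We denote by $D(\fn_0)$ the least $D$ such that $\xi^{D+1}v=0$ for all $\xi\in\fn_0$. All three upper bounds come from the following normal form.

\begin{theorem}\label{Tnormal}
Every $r$-arc reduces to an $r$-arc in $R^\times\cdot N_0(R)v$ for some subalgebra $\fn_0\subset\fn$ with
$$
\dim\fn_0\le r^{O(1)},\qquad D(\fn_0)\le r^{O(1)},\qquad \dim V_0\le 2^{O(r^7)} .
$$
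\end{theorem}

A representation can be large because the height of $\lambda$ is large, or because $G$ has classical factors of large rank. Proposition~\ref{Pheight} removes the first cause: it replaces $\lambda$ by a weight of height less than $r$. Proposition~\ref{Pclass} removes the second. In both we show that most coordinates of an arc are multipliers of its lattice, and we cancel these coordinates by an element of $G(A(x))$.

Theorem~\ref{Tnormal} expresses $\psi$ through a bounded number of points of $X$ and a single point of $G$ over the algebra $A(x)/tA(x)$, whose dimension is at most $r$. This gives part b), and a degree estimate gives part c). Proposition~\ref{Pfinite} replaces the point over $A(x)/tA(x)$ by $2^{O(r)}d(\lambda)$ ordinary points of $G$, which gives part a). The lower bound, Proposition~\ref{Plower}, is independent of all this.

\section{Reduction to weights of small height}\label{Sheight}

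A subdiagram of the Dynkin diagram of $G$ determines a simply connected semisimple subgroup $G'\subset G$. The vector $v$ generates an irreducible $G'$-module, whose highest weight $\lambda'$ is the restriction of $\lambda$. The group $N'=N\cap G'$ plays the role of $N$ for this module. The aim of this section is the following statement.

\begin{prop}\label{Pheight}
Every $r$-arc reduces to an $r$-arc in $R^\times\cdot N'(R)v$ for some subdiagram with $h(\lambda')\le r-1$.
\end{prop}

We deduce it from a lemma on products of lattices. The use of the multipliers of a product follows the linear versions of Kneser's addition theorem, cf. \cite{MZ}.

\begin{lemma}\label{Lprod}
Let $x=nv$ with $n\in N(R)$, and put $L_k=L(nv_k)$ in the notation of \eqref{Ecartan}. Then $L_k\subset A(x)$ for all but at most $r-1$ indices $k\in\{1,\dots,h\}$.
\end{lemma}

\begin{proof}
By \eqref{Ecartan} we have $L(x)=L_1\cdots L_h$. Apply Lemma~\ref{Lfew} to the group $\prod_kGL(V(\omega_k))$, its $h$ factors, a decomposable covector on $\bigotimes_kV(\omega_k)$, and the subspace $\Pi(x)$. Together with \eqref{Enak}, it gives a set $I$ of at most $r-1$ indices such that
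$$
L(x)=\prod_{k\in I}L_k\cdot\prod_{k\notin I}u_k,\qquad u_k=\la s_k,nv_k\ra ,
$$
for general $s_k\in V(\omega_k)^*$. The $u_k$ are units of $R$. For $l\notin I$ we get
$$
u_l^{-1}L_l\cdot L(x)=\prod_{k\in I\cup\{l\}}L_k\cdot\prod_{k\notin I\cup\{l\}}u_k\subset L(x),
$$
so $u_l^{-1}L_l\subset A(x)$. As $1\in L_l$, we have $u_l^{-1}\in A(x)$, and hence $u_l\in A(x)$. Thus $L_l\subset A(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pheight}]
We may assume $x=nv$ with $n\in N(R)$. Let $\Sigma$ be the set of fundamental weights $\omega_k$ for which $L_k\subset A(x)$. Delete the corresponding vertices from the diagram. By Lemma~\ref{Lprod}, the remaining subdiagram has $h(\lambda')\le r-1$.

Let $\lambda''$ be the sum of the elements of $\Sigma$, and let $v''$ and $N''$ be attached to $\lambda''$ as $v$ and $N$ are attached to $\lambda$. Multiplication $N''\times N'\to N$ is an isomorphism of varieties, so $n=n''n'$ with $n''\in N''(R)$ and $n'\in N'(R)$. The group $N'$ fixes $v''$. Therefore $n''v''=nv''$, and the coordinates of this vector lie in $A(x)$ by the choice of $\Sigma$. Since the orbit map $N''\to V(\lambda'')$ is a closed embedding, $n''\in N''(A(x))$. So $x$ reduces to $n'v$.
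\end{proof}

\section{Weights of small height (classical groups)}\label{Sclass}

In this section we treat the simple classical groups and then finish the proof of Theorem~\ref{Tnormal}.

\begin{prop}\label{Pclass}
Let $G$ be simple and classical, let $h=h(\lambda)$, and put $e=108h^3r^3$. Every $r$-arc reduces to an $r$-arc in $R^\times\cdot N_0(R)v$ for some subalgebra $\fn_0\subset\fn$ with
$$
\dim\fn_0\le e^2,\qquad D(\fn_0)\le he^2,\qquad \dim V_0\le 4^{he}.
$$
\end{prop}

Some notation is needed. We regard $\fg$ as a subalgebra of $\End E$, where $E$ is the standard module. Define $z\in\fg$ by $\tr(z\xi)=\la v^*,\xi v\ra$ for all $\xi\in\fg$. This is the diagonal matrix corresponding to $\lambda$. As $N$ fixes $v^*$,
\begin{equation}\label{Emoment}
\la v^*,\xi nv\ra=\tr(nzn^{-1}\xi)\qquad(n\in N,\ \xi\in\fg).
\end{equation}
Let $E=E_1\oplus\dots\oplus E_b$ be the decomposition into eigenspaces of $z$, by decreasing eigenvalue. The word {\it graded} refers to this decomposition. The usual coordinates of the fundamental weights show that $b\le2h+1\le3h$. The group $P$ preserves the subspaces $E_{\le a}$, and $N$ preserves the subspaces $E_{>a}$. If $p_a$ is the projection onto $E_{\le a}$ along $E_{>a}$, then $z$ is a linear combination of $p_1,\dots,p_b$.

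The operator ${\rm ad}\,z$ is invertible on $\fn$, and orbits of unipotent groups in affine varieties are closed. Hence, for every ${\rm ad}\,z$-stable subalgebra $\fn_0\subset\fn$, including $\fn$ itself, we have an isomorphism
\begin{equation}\label{Echart}
N_0\longrightarrow z+\fn_0,\qquad n\mapsto nzn^{-1}.
\end{equation}

The proposition follows from two lemmas.

\begin{lemma}\label{Llow}
Every $r$-arc reduces to an $r$-arc $u\,nv$, with $u\in R^\times$ and $n\in N(R)$, such that every component of $nzn^{-1}-z$ has rank at most $2b^2r^2$ on $E\otimes K$.
\end{lemma}

\begin{lemma}\label{Lsplit}
Let $\eta_1,\dots,\eta_r\in\fn\otimes\OO$ be elements whose ranks have sum at most $m$. Then there are a graded decomposition $E=E'\oplus E''$ with $\dim E'\le2bm$, and an element $\zeta\in\fg\otimes t\OO$ commuting with $z$, with the following property. For $l=\exp\zeta$, every $l\eta_jl^{-1}$ vanishes on $E''$ and has image in $E'\otimes\OO$. In types $B$, $C$, $D$ the decomposition can be taken orthogonal.
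\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Llow}]
Apply Lemma~\ref{Lfew} to $G$, its root subgroups, $v^*$ and $\Pi(x)$. Replace $x$ by a general translate and divide it by a unit. Then $x=nv$ with $n\in N(R)$, and by \eqref{Enak} the lattice $L(x)$ is generated by the elements $\la s,x\ra$ with $s\in S=\la Hv^*\ra$, where $H$ is generated by fewer than $r$ root subgroups. Let $F\subset E$ be the sum of the images of the corresponding root vectors. Then
$$
\dim F\le2r,\qquad (k-1)E\subset F\quad\text{for all }k\in H .
$$
Let $U\subset E\otimes K$ be the smallest graded $K$-subspace containing $n_jp_an_j^{-1}F$ for all $j$ and $a$. Its dimension is at most $2b^2r^2$. Put
$$
W=\{\xi\in\fg\otimes\OO:\ \xi E\subset U\},\qquad \mu=nzn^{-1}.
$$
For $s\in V^*$ define $\delta(s)\in\fg\otimes R$ by
\begin{equation}\label{Edelta}
\tr(\delta(s)\xi)=\la s,\xi x\ra-\la s,x\ra\tr(\mu\xi)\qquad(\xi\in\fg).
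\end{equation}

We claim that $\delta(s)_j\in W$ for all $s\in S$ and all $j$. The elements $k\in H$ with $\kappa:=\la kv^*,x_j\ra\ne0$ form a dense open subset of $H$, and $\delta$ is linear. So we may assume $s=kv^*$ for such a $k$. By \eqref{Ecell}, $k^{-1}x_j=\kappa\,n'v$ with $n'\in N(K)$. Put $f=kn'$. Then \eqref{Emoment} gives $\la s,\xi x_j\ra=\kappa\tr(fzf^{-1}\xi)$, whence
$$
\delta(s)_j=\kappa\,(fzf^{-1}-n_jzn_j^{-1}).
$$
Since $f^{-1}n_jv=\kappa v$, we have $f^{-1}n_j\in P(K)$. Therefore the projections $fp_af^{-1}$ and $n_jp_an_j^{-1}$ have the same image. Their kernels are spanned by $kE_{>a}$ and $E_{>a}$ respectively. Their difference vanishes on the common image and equals $-n_jp_an_j^{-1}$ on the complement $kE_{>a}\subset E_{>a}+F$. So the image of the difference lies in the span of $n_jp_an_j^{-1}F$, and thus in $U$. As $z$ is a combination of the $p_a$, the claim follows.

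Now let $\xi\in\fg\otimes\OO$ be orthogonal to $W$ for the trace form. By the claim and \eqref{Edelta},
$$
\tr(\mu\xi)\la s,x\ra=\la s,\xi x\ra\in L(x)\qquad\text{for all }s\in S .
$$
These $\la s,x\ra$ generate $L(x)$, so
\begin{equation}\label{Emult}
\tr(\mu\xi)\in A(x)\qquad\text{for all }\xi\in W^\perp .
\end{equation}

The submodule $W$ is saturated and ${\rm ad}\,z$-stable. Choose an ${\rm ad}\,z$-stable complement $W'$ to it in $\fg\otimes\OO$, and write $\mu-z=\nu+\nu'$ with $\nu\in W\otimes_\OO R$ and $\nu'\in W'\otimes_\OO R$. Since $\fn$ is a sum of eigenspaces of ${\rm ad}\,z$, both $\nu$ and $\nu'$ lie in $\fn\otimes R$. The trace form on $\fg\otimes\OO$ is unimodular, so the coordinates of $\nu'$ in a basis of $W'$ have the form $\tr((\mu-z)\xi)$ with $\xi\in W^\perp$. By \eqref{Emult}, $\nu'\in\fn\otimes A(x)$.

By \eqref{Echart} there is $g\in N(A(x))$ with $gzg^{-1}=z+\nu'$. Thus $x$ reduces to $g^{-1}nv$, and
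$$
(g^{-1}n)z(g^{-1}n)^{-1}-z=g^{-1}\nu g .
$$
Every component of the right-hand side has rank at most $\dim U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lsplit}]
We first construct a decomposition over $\OO$. Let $I_a\subset E_a\otimes\OO$ be the saturation of the projection of $\sum_j{\rm im}\,\eta_j$, and let $Z_a\subset E_a\otimes\OO$ be the common kernel of the $\eta_j$ on $E_a\otimes\OO$. Both are direct summands. The rank of $I_a$ and the corank of $Z_a$ are at most $m$. We want decompositions
$$
E_a\otimes\OO=F_a'\oplus F_a'',\qquad I_a\subset F'_a,\quad F''_a\subset Z_a,\quad \rank F'_a\le2m .
$$
Choose a complement to $\bar Z_a\cap\bar I_a$ in $\bar Z_a$ and lift a basis of it to $Z_a$. The lifts span a submodule $F_a''$ of corank at most $2m$, and $I_a\oplus F_a''$ is a direct summand. Let $F'_a$ be a complement to $F_a''$ containing $I_a$. This suffices in type $A$.

In the other types the invariant form pairs $E_a$ with $E_{a^*}$, where $a^*=b+1-a$. The $\eta_j$ are skew-adjoint, so $Z_a$ is the annihilator of $I_{a^*}$. For $a<a^*$ we keep the above choice, and we let $F'_{a^*}$ and $F''_{a^*}$ be the annihilators of $F''_a$ and $F'_a$ respectively. For $a=a^*$ we choose a nondegenerate subspace of $E_a$ of dimension at most $2m$ containing $\bar I_a$. We lift it to a summand $F'_a\supset I_a$, and we let $F_a''$ be its orthogonal complement.

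Let $\epsilon$ be the projection onto $\bigoplus F'_a$ along $\bigoplus F''_a$. Let $E'$ and $E''$ be the image and the kernel of $\bar\epsilon\in\End E$. The operator
$$
l_0=\bar\epsilon\epsilon+(1-\bar\epsilon)(1-\epsilon)
$$
commutes with $z$, is congruent to $1$ modulo $t$, and satisfies $l_0\epsilon=\bar\epsilon l_0$. In type $A$ put $l=(\det l_0)^{-1/\dim E}\,l_0$. In the other types $\epsilon$ and $\bar\epsilon$ are self-adjoint, so $l_0^*l_0$ commutes with $\epsilon$, and we take the isometry $l=l_0(l_0^*l_0)^{-1/2}$. The roots are given by binomial series. In all cases $l\epsilon l^{-1}=\bar\epsilon$, and $\zeta=\log l$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pclass}]
Take $u\,nv$ as in Lemma~\ref{Llow}. Apply Lemma~\ref{Lsplit} to the components of $\eta=nzn^{-1}-z$, with $m=2b^2r^3$. Then $\dim E'\le4b^3r^3\le e$. The subalgebra
$$
\fn_0=\{\xi\in\fn:\ \xi E\subset E',\ \xi E''=0\}
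$$
is ${\rm ad}\,z$-stable. The element $l=\exp\zeta\in G(\OO)$ centralizes $z$, so it normalizes $N$ and multiplies $v$ by a unit. The element $lnl^{-1}$ conjugates $z$ to $z+l\eta l^{-1}\in z+\fn_0\otimes R$, and hence lies in $N_0(R)$ by \eqref{Echart}. Thus $l(u\,nv)\in R^\times\cdot N_0(R)v$.

Clearly $\dim\fn_0\le e^2$, and $D(\fn_0)\le he^2$ by Lemma~\ref{Lnil}a) and \eqref{Ecartan}. The group $N_0$ acts on $\Lambda E=\Lambda E'\otimes\Lambda E''$ through $\End\Lambda E'$, and on a spin module through the Clifford algebra of $E'$. So $\dim\la N_0v_k\ra\le4^e$ for each $k$, and \eqref{Ecartan} gives $\dim V_0\le4^{he}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tnormal}]
By Proposition~\ref{Pheight} and Lemma~\ref{Lred}, we may assume that $h(\lambda)\le r-1$ and $x=nv$ with $n\in N(R)$. Decompose $G$ into simple factors. Then $x$ is a tensor product of $r$-arcs $x^{(i)}$ in modules of these factors, with heights $h_i$ satisfying $\sum h_i\le r-1$. As $L(x)=\prod_iL(x^{(i)})$, we have $A(x^{(i)})\subset A(x)$. So the factors can be reduced separately.

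Factors with $h_i=0$ contribute nothing. To a classical factor we apply Proposition~\ref{Pclass}. For an exceptional factor we keep its whole part of $\fn$. This part has bounded dimension, its invariant $D$ is $O(h_i)$, and the module has dimension $2^{O(h_i)}$ by \eqref{Ecartan}. Let $\fn_0$ be the direct sum of the resulting subalgebras. The numbers $\dim\fn_0$ and $D(\fn_0)$ add over the factors, while the numbers $\dim V_0$ multiply. The bounds follow, since $\sum_ih_i^4r^3\le r^7$.
\end{proof}

\section{Points of $G$ over finite-dimensional algebras}\label{Sfinite}

Let $B$ be a commutative $\CC$-algebra. An element $g\in G(B)$ acts on $V\otimes B$ by a matrix with entries in $B$. Applying a linear form $\varphi\in B^*$ to the entries, we get an operator $\varphi(g)\in\End V$. This section is devoted to the following bound.

\begin{prop}\label{Pfinite}
If $\dim B\le r$, then $\varphi(g)$ is a linear combination of at most $2^{O(r)}d(\lambda)$ elements of the image of $G$ in $\End V$.
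\end{prop}

The scheme of the proof is the one used for forms in \cite{DGIJL}: we pass to one variable and then interpolate, as Bini did in \cite{Bi}. To do so we need curves of small degree in $G$ with prescribed jets.

\begin{lemma}\label{Lsum}
Every element of $\fg$ is a sum of $O(1)$ nilpotent elements $\eta$ with $\nil_V\eta=O(d(\lambda))$.
\end{lemma}

\begin{proof}
By \eqref{Ecartan}, and by adding decompositions over the simple factors, it suffices to take $\fg$ simple and to achieve $\nil_{V(\pi_i)}\eta=O(d_i)$ for all $i$. For the five exceptional algebras we use any basis consisting of nilpotent elements. For classical $\fg$ we show that eight summands with $\eta^3E=0$ suffice, and we apply Lemma~\ref{Lnil}b).

A traceless matrix is a sum of four matrices with zero square, see \cite{WW}. Indeed, it is conjugate to a matrix with zero diagonal, so it is a sum of two nilpotent matrices. A nilpotent Jordan matrix splits into two matrices with zero square by taking alternate entries. This settles type $A$.

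In types $B_n$, $C_n$, $D_n$ write $E=F\oplus E^0\oplus F^*$, where $F$ and $F^*$ are the standard maximal isotropic subspaces. Give the three summands degrees $1,0,-1$. Then $\fg=\fg_{<0}\oplus\mathfrak{gl}(F)\oplus\fg_{>0}$, and the elements of $\fg_{<0}$ and of $\fg_{>0}$ have zero cube. The algebra $\mathfrak{gl}(F)$ is spanned by $\mathfrak{sl}(F)$ and the last simple coroot. An element of $\mathfrak{sl}(F)$ needs four summands. A multiple of the coroot is a sum of two nilpotent elements of the corresponding $\mathfrak{sl}_2$, and these have zero cube on $E$.
\end{proof}

\begin{lemma}\label{Ljet}
For $\xi\in\fg$ and $m\ge1$, the operators $1,\xi,\dots,\xi^{m-1}$ on $V$ lie in the span of $O(m^2d(\lambda))$ elements of $G$.
\end{lemma}

\begin{proof}
We construct $\gamma_k\in G(\CC[\tau])$ with $\gamma_k\equiv\exp(\tau\xi)$ modulo $\tau^k$, starting from $\gamma_1=1$. Given $\gamma_k$, there is $\xi_k\in\fg$ with $\gamma_k^{-1}\exp(\tau\xi)\equiv\exp(\tau^k\xi_k)$ modulo $\tau^{k+1}$. Write $\xi_k=\sum_i\eta_i$ as in Lemma~\ref{Lsum} and put
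$$
\gamma_{k+1}=\gamma_k\prod_i\exp(\tau^k\eta_i).
$$
This raises the degree in $\tau$ of the corresponding operator on $V$ by $O(k\,d(\lambda))$. So $\gamma_m$ has degree $\Delta=O(m^2d(\lambda))$. Its coefficients lie in the span of its values at any $\Delta+1$ points, and the first $m$ of them are the $\xi^k/k!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pfinite}]
The algebra $B$ is a product of at most $r$ local algebras, so we may assume that it is local. Its maximal ideal $\mathfrak m$ satisfies $\mathfrak m^r=0$. We have
$$
g=g_0\exp\Big(\sum_{i=1}^{r}a_i\xi_i\Big),\qquad g_0\in G,\quad a_i\in\mathfrak m,\quad \xi_i\in\fg .
$$
Put $Y=\la\xi_1,\dots,\xi_r\ra$. Expanding the exponential, we see that $g_0^{-1}\varphi(g)$ lies in the image of $\bigoplus_{k<r}S^kY$ under the symmetrization map to $\End V$. Choose at most $4^r$ vectors $\xi\in Y$ whose $(r-1)$-th powers span $S^{r-1}Y$. Their $k$-th powers then span $S^kY$ for every $k<r$. Hence $g_0^{-1}\varphi(g)$ is a sum of polynomials of degree less than $r$ in these vectors $\xi$, one polynomial for each vector. It remains to apply Lemma~\ref{Ljet}.
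\end{proof}

\section{Upper bounds}\label{Supper}

We now prove parts a), b), c) of Theorem~\ref{Tmain}. Fix $\psi\in\sigma_r(X)$ and take $x$, $c$ as in \eqref{Epsi}. Put $A=A(x)$ and $B=A/tA$. By Theorem~\ref{Tnormal},
$$
x=gy,\qquad g\in G(A),\qquad y=\exp(\eta)v,\qquad \eta\in\fn_0\otimes R,
$$
after a unit of $R$ has been moved from $x$ to the coefficients $c_j$. We write $D=D(\fn_0)$, and $\bar g\in G(B)$ is the reduction of $g$.

\subsection{Rank and cactus rank}

\begin{lemma}\label{Lassemble}
If $\Pi(y)$ is contained in the span of $m$ vectors of $X$, then $\crk\psi\le rm$ and $\rk\psi\le2^{O(r)}m\,d(\lambda)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m\in X\setminus\{0\}$ be these vectors. The class of $y$ in $V\otimes(L(y)/tL(y))$ lies in $\Pi(y)\otimes(L(y)/tL(y))$. So $y\equiv\sum_kf_ke_k$ modulo $V\otimes tL(y)$ for some $f_k\in L(y)$. Since $L(y)\subset L(x)$ and $g$ has entries in $A$,
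$$
x\equiv\sum_kf_k\,ge_k\pmod{V\otimes tL(x)} .
$$
By \eqref{Epsi}, the formula $\varphi_k(a)=\overline{c(f_ka)}$ defines a linear form on $B$, and
$$
\psi=\sum_{k=1}^m\varphi_k(\bar g)\,e_k .
$$
The $k$-th summand lies in the span of the image of the morphism ${\rm Spec}\,B\to\XX$ given by $\bar ge_k$. This image has length at most $r$. By Proposition~\ref{Pfinite}, the same summand has rank at most $2^{O(r)}d(\lambda)$.
\end{proof}

We have $\Pi(y)\subset V_0$, and $V_0$ has a basis consisting of vectors of $X$. So Lemma~\ref{Lassemble} applies with $m=2^{O(r^7)}$. This proves parts a) and b).

\subsection{Generalized cominuscule varieties}

The improved constant follows from Lemma~\ref{Lassemble} and the next statement.

\begin{lemma}
If $\fn$ is abelian, then $\Pi(y)$ is contained in the span of $r^{O(r)}$ vectors of $X$.
\end{lemma}

\begin{proof}
The symmetric algebra $S(\fn)$ acts on $V$, and the grading defined by $P$ gives $V=\bigoplus_mS^m(\fn)v$. Let $\psi'\in\Pi(y)$. A linear form on $L(y)/tL(y)$ lifts to an $\OO$-linear map $L(y)\to\OO$, which extends to a $K$-linear form on $K^r$. So $\psi'$ is the reduction of a vector $\sum_jc'_j\exp(\eta_j)v\in V\otimes\OO$ with $c'_j\in K$. Taking graded components, we get
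$$
w_m:=\sum_jc_j'\eta_j^mv\in S^m(\fn_0)v\otimes\OO,\qquad \psi'=\sum_m\bar w_m/m! .
$$
Division of $T^m$ by $\prod_j(T-\eta_j)$ gives $\eta_j^m=\sum_{i<r}q_{m,i}\,\eta_j^i$, where the $q_{m,i}$ are polynomials in $\eta_1,\dots,\eta_r$ with integer coefficients, independent of $j$. Hence $w_m=\sum_{i<r}q_{m,i}w_i$. With $\mathfrak a=\la\bar\eta_1,\dots,\bar\eta_r\ra$, we conclude that
$$
\Pi(y)\subset\sum_{i<r}S(\mathfrak a)\,S^i(\fn_0)\,v .
$$

Choose $r^{O(r)}$ vectors $\xi\in\fn_0$ whose $i$-th powers span $S^i(\fn_0)$ for all $i<r$. Then $\Pi(y)$ lies in the sum of the spaces $S(\mathfrak a+\CC\xi)v$. Each of them has dimension at most $(D+1)^{r+1}=r^{O(r)}$ and is spanned by the vectors $\exp(\zeta)v\in X$ with $\zeta\in\mathfrak a+\CC\xi$.
\end{proof}

\subsection{Order of approximation}

The following estimate is the argument of Lehmkuhl and Lickteig \cite{LL}, in the form we need.

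\begin{lemma}\label{Lpole}
Let $\Phi$ be a rational map from $\CC^a$ to $\CC^m$. Suppose that its components have a common denominator $\Phi_0$, and that $\Phi_0$ and the numerators have degree at most $e$. Let $p$ lie in the closure of the image of $\Phi$. Then there is $u\in K^a$, with poles of order at most $(e+1)^a$, such that $\Phi_0(u)\ne0$, $\Phi(u)\in\OO^m$ and $\overline{\Phi(u)}=p$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $\Phi$ over $\{\Phi_0\ne0\}$, and let $\Gamma'$ be its closure in $\PP^a\times\PP^m$. In the Segre embedding $\Gamma'$ is parametrized by polynomials of degree at most $e+1$, so $\deg\Gamma'\le(e+1)^a$. Choose a point $p'\in\Gamma'$ over $p$ and cut $\Gamma'$ by $a-1$ general hyperplanes through $p'$. The result is a curve which meets $\Gamma'\setminus\Gamma$ in a finite set. A branch of this curve at $p'$ gives $u$. The coordinates of $u$ are ratios of linear forms, so their pole orders are bounded by the degree of the curve.
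\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}c)]
The subalgebra $A\otimes_\OO K\subset K^r$ consists of the tuples which are constant on the blocks of some partition of $\{1,\dots,r\}$. Let $k$ be the number of blocks. We regard $\CC^k$ as a subalgebra of $\CC^r$ accordingly. Choose an $\OO$-basis $a^{(1)}=1,a^{(2)},\dots,a^{(k)}$ of $A$.

Consider the rational map $\Phi$ whose arguments are vectors $a^{(2)},\dots,a^{(k)}\in\CC^k$, elements $\eta_1,\dots,\eta_r\in\fn_0$ and scalars $c_1,\dots,c_r$. Its values are the structure constants of $\CC^k$ in the basis $1,a^{(2)},\dots,a^{(k)}$, together with the vectors
$$
w_i=\sum_jc_j\,a^{(i)}_j\exp(\eta_j)v,\qquad i=1,\dots,k .
$$
The number of arguments and the degrees are $r^{O(1)}$. Our data form a $K$-point of the source. Its image has coordinates in $\OO$, because $A$ is a ring and $AL(y)\subset L(x)$. The reduction $p$ of this image lies in the closure of the image of $\Phi$.

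Lemma~\ref{Lpole} gives another $K$-point $(a',\eta',c')$, whose image is integral with the same reduction $p$, and whose poles have order at most $\Delta=2^{r^{O(1)}}$. The $\OO$-span $A'$ of the $a'^{(i)}$ is a ring which is finite over $\OO$, so $A'\subset R$. Matching the bases gives an isomorphism $A'/tA'\cong B$. Since $G$ is smooth and $A'$ is $t$-adically complete, $\bar g$ lifts to some $g'\in G(A')$.

Write the operators of $g$ and $g'$ as $\sum_ia^{(i)}M_i$ and $\sum_ia'^{(i)}M'_i$, with $M_i,M_i'\in\End V\otimes\OO$. Then $M_i\equiv M_i'$ modulo $t$, and
$$
\sum_jc'_j\,g'_j\exp(\eta'_j)v=\sum_iM_i'w'_i\equiv\sum_iM_iw_i=c(x)\equiv\psi\pmod t .
$$
Each of the $r$ summands on the left lies in $X(K)$ and has a pole of order at most $(D+1)\Delta$. Hence $\ord_r\psi\le(D+1)\Delta$.
\end{proof}

\section{Tangent vectors of large rank}\label{Slower}

For $\xi\in\fg$, the vector $\xi v=\lim_{t\to0}t^{-1}(\exp(t\xi)v-v)$ lies in $\sigma_2(X)$. So the last assertion of Theorem~\ref{Tmain} is a consequence of the following.

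\begin{prop}\label{Plower}
For general $\xi\in\fg$ we have $\rk(\xi v)\ge d(\lambda)/4$.
\end{prop}

Exact ranks of tangent vectors are known for Segre varieties, Grassmannians and spinor varieties \cite{BL,GS,G1}. As in \cite[\S4]{PT}, we estimate the rank of a tangent vector after embedding $V$ into a tensor product. We then map this product to a spin module.

We recall some facts from \cite{Ch}. For a vector space $F$, the Clifford algebra of $F\oplus F^*$ acts on $\Lambda F$. A non-zero spinor $w\in\Lambda F$ is {\it pure} if its annihilator $U_w\subset F\oplus F^*$ is maximal isotropic, and then $U_w$ determines $w$ up to a scalar. An isotropic vector sends a pure spinor to a pure spinor or to zero. Decomposable elements of $\Lambda^iF$ are pure, and so are products of pure spinors in $\Lambda(F_1\oplus F_2)=\Lambda F_1\otimes\Lambda F_2$.

A vector $\tau$ tangent at $w$ to the cone of pure spinors has the form $(\kappa+q)w$, where $\kappa\in\CC$ and $q\in\Lambda^2U'$ for an isotropic complement $U'$ of $U_w$. Consequently
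\begin{equation}\label{Ebeta}
ab\,\tau=\beta(a,b)\,w
\end{equation}
for $a,b\in U_w$, where $\beta$ is an alternating form of the same rank as $q$.

\begin{lemma}\label{Lspin}
Let $w$ be pure, and let $\tau\in\Lambda F$ satisfy \eqref{Ebeta} for all $a,b$ in a subspace $U\subset U_w$, with $\beta$ a bilinear form on $U$. If $\tau$ is the sum of a multiple of $w$ and at most $m$ pure spinors, then $\rank\beta\le2m$.
\end{lemma}

\begin{proof}
We use induction on $m$. If all the summands are proportional to $w$, then $\beta=0$. Otherwise there is an isotropic vector $f$ which annihilates one of the summands but not $w$. The elements of $U\cap f^\perp$ anticommute with $f$. So the hypotheses hold for $fw$, $f\tau$, $U\cap f^\perp$, the restriction of $\beta$, and $m-1$. Restriction to a subspace of codimension at most one lowers the rank of $\beta$ by at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Plower}]
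We embed each factor $V(\omega_k)=V(\pi_i)$ of \eqref{Ecartan} into a space $\Lambda F_k$ so that highest weight vectors become pure spinors. Then $\xi v_k$ defines a form $\beta_k$ on $U_{v_k}$, which depends linearly on $\xi$. We check that $\rank\beta_k\ge d_i/2$ for some $\xi$, and hence for general $\xi$.

1) If $V(\pi_i)\subset\Lambda^iE$ for a classical factor, take $F_k=E$. Let $Y\subset E$ be the $i$-dimensional subspace corresponding to $v_k$. The rank of $\beta_k$ is twice the rank of the map $Y\to E/Y$ induced by $\xi$. The latter rank can be made equal to $d_i$ in type $A$, and at least $\max(i-1,1)$ in types $B$, $C$, $D$.

2) A half-spin module of type $D_n$ lies in $\Lambda\CC^n$. The spin module of type $B_n$ is a half-spin module of type $D_{n+1}$, with the same highest weight vectors. In both cases every $q$ occurs, so we can achieve $\rank\beta_k\ge n-1$.

3) For an exceptional factor take $F_k=V(\pi_i)=\Lambda^1F_k$. Then $\rank\beta_k=2$ whenever $\xi v_k\notin\CC v_k$.

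Now \eqref{Ecartan} embeds $V$ into $\Lambda(F_1\oplus\dots\oplus F_h)$ and sends the non-zero vectors of $X$ to pure spinors. By the Leibniz rule, the form attached to $\tau=\xi v$ and $w=v$ is $\beta_1\oplus\dots\oplus\beta_h$. For general $\xi$ its rank is at least $d(\lambda)/2$, and Lemma~\ref{Lspin} gives $\rk(\xi v)\ge d(\lambda)/4$.
\end{proof}

\end{document}
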